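# The classification of cutoff by divergence type, from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Choi sort the common information divergences into four types and prove that cutoff is equivalent within each type. We give a short, self-contained proof. The main part, on $L^p$, Rényi and $\alpha$-divergences, reduces to one inequality between mixing times, which follows from two applications of Jensen's inequality. The argument uses no interpolation theorem, nonlinear Poincaré inequality or spectral perturbation theory. It also weakens the hypothesis on non-normal chains.

## 1. Previous work and what is new

Chen and Saloff-Coste [CS] proved that, for reversible processes and $1<p\le\infty$, worst-case $L^p$ cutoff is equivalent to the product condition. Wang and Choi [WC, Table 1] extended this to a classification into four types: $L^2$, total variation (TV), separation, and Kullback–Leibler (KL).

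Most of their work concerns the $L^2$ type. It takes seven theorems (3.1–3.3 and 4.1–4.4) and builds on the theorem of [CS]. The proofs use Riesz–Thorin interpolation repeatedly, monotonicity of nonlinear Poincaré constants, a separate discrete-time argument adapted from Miclo, and perturbation theorems of Cuenin and Tretter. I know of no simpler proof of the classification in the literature.

This paper contributes the following.

* **One argument for the whole $L^2$ type.** Only the growth exponent of a divergence matters (Lemma 1), so no divergence needs its own contraction estimate. A single inequality (Proposition 3) then gives both the cutoff window and the comparison between divergences. It holds in discrete and continuous time, without reversibility. The theorem of [CS] is reproved along the way.
* **Weaker hypotheses.** The bounded-perturbation condition of [WC] is replaced by $\|W-W^*\|=O(\lambda)$. No isolated eigenvalue, small constant or finite state space is needed.
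* **Simpler examples.** The complete graph separates four of the six pairs of types, replacing the examples of Aldous and Pak.

One correction is necessary. The discrete-time clauses of [WC, Theorems 4.2–4.4] use the spectral gap without assuming laziness, and are false as printed (Section 6). We prove them in both forms used elsewhere in [WC]: with the spectral gap for lazy chains, and with the second singular value in general.

## 2. Setting and statement

Let $(P_t)$ be a Markov semigroup on a standard Borel space, with an invariant probability $\pi$ that is not a point mass. Time is $\mathbb N$ or $[0,\infty)$; in the latter case the semigroup is strongly continuous on $L^2(\pi)$. Norms and inner products refer to $\pi$, and $\Pi g=\pi g=\int g\,d\pi$.

The adjoint $P_t^*$ sends the density of $\mu$ to that of $\mu P_t$. Both $K=P_t$ and $K=P_t^*$ are conditional expectations for the stationary process, so Jensen's inequality gives $|Kg|^r\le K(|g|^r)$ for $r\ge1$.

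### The rate $\gamma$

Put $\rho(t)=\|P_t-\Pi\|_{2\to2}$. Let $\lambda$ be the spectral gap (Poincaré constant) of the generator, which is $P_1-I$ in discrete time. Set
$$\gamma=\lambda\quad\text{(continuous time)},\qquad \gamma=\min\{1,-\ln\rho(1)\}\quad\text{(discrete time)},$$
and assume $\gamma>0$. It is standard that
$$\rho(t)\le e^{-\gamma t},\tag{1}$$
with equality for normal semigroups, provided $\gamma<1$ in discrete time. Indeed, differentiating $\|P_tg\|_2^2$ shows that $\lambda$ is the best such rate in continuous time, and $\|Q^k\|=\|Q\|^k$ for normal $Q$.

A discrete-time chain is *lazy* if $P_1=(I+K)/2$ for a Markov kernel $K$. Then $\|P_1g\|_2^2-\langle P_1g,g\rangle=\frac14(\|Kg\|_2^2-\|g\|_2^2)\le0$. Hence $\rho(1)^2\le1-\lambda\le\rho(1)$, and $\lambda/2\le\gamma\le2\lambda$. For lazy chains, $\gamma$ may therefore be replaced by $\lambda$ in the theorems below.

### Cutoff

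For a divergence $D$ with supremum $M_D\le\infty$, write
$$D(t)=\operatorname*{ess\,sup}_x D(P_t(x,\cdot)\,\|\,\pi),\qquad t_D(\varepsilon)=\inf\{t:D(t)\le\varepsilon\}\quad(0<\varepsilon<M_D).$$
The function $D(t)$ is non-increasing, and mixing times are assumed finite. We consider a sequence of semigroups and suppress its index $n$. The divergence $D$ has

* *cutoff* if $t_D(\varepsilon)/t_D(\delta)\to1$ for all $\varepsilon,\delta$;
* *cutoff with window $w$* if $w=o(t_D(\varepsilon))$ and $t_D(\varepsilon)-t_D(\delta)=O(w)$ for all $\varepsilon,\delta$;
* *precutoff* if, for some $\varepsilon$ with $t_D(\varepsilon)>0$, there are times $s=O(t_D(\varepsilon))$ with $D(s)\to0$.

These are the usual mixing-time forms of the definitions in [CS, WC].

Call the sequence *nearly reversible* if $P_t=e^{t(W-I)}$, or $P_t=W^t$ with $W$ lazy, for Markov kernels $W$ satisfying $\|W-W^*\|_{2\to2}=O(\lambda)$.

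### Divergences

Let $f:[0,\infty)\to\mathbb R$ be convex with $f(1)=0$, and put $f'(\infty)=\lim_{x\to\infty}f(x)/x$. If $\mu$ has density $h$ and singular mass $m$ relative to $\pi$, then $D_f(\mu\|\pi)=\int f(h)\,d\pi+mf'(\infty)$.

A *rescaling* of $D_f$ is a continuous, strictly increasing function of $D_f$ that vanishes at $0$. Rescaling only relabels the levels $\varepsilon$, so we ignore it in proofs.

A divergence has **order $p\in(1,\infty)$** if it is a rescaling of $D_f$, where $f(x)>0$ for $x\ne1$ and $f(x)\asymp x^p$ as $x\to\infty$. The examples are as follows.

* The distance $d_p=\|h-1\|_p$ has order $p$.
* The $\alpha$-divergence $D_\alpha$ has $f(x)=\frac{x^\alpha-1-\alpha(x-1)}{\alpha-1}$. For $\alpha>1$, both $D_\alpha$ and the Rényi divergence $R_\alpha=\frac{\ln(1+(\alpha-1)D_\alpha)}{\alpha-1}$ have order $\alpha$.
* The class $\mathcal F_{p,q}$ of [WC] consists of convex $f\asymp|x-1|^p+|x-1|^q$, with $1<p\le q<\infty$. These have order $q$.

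We also use $d_\infty=\|h-1\|_\infty$ and $R_\infty=\ln\|h\|_\infty$, both infinite if $m>0$.

A divergence is of **TV type** if it is a rescaling of $D_f$, where $f$ is continuous, is not affine near $1$, and has $f'(\infty)<\infty$. This includes TV, squared Hellinger, Vincze–Le Cam, Jensen–Shannon, Bhattacharyya, and $D_\alpha,R_\alpha$ for $0<\alpha<1$.

### The classification

**Theorem A ($L^2$ type).** *Let $\mathcal D$ consist of all divergences of all orders $p\in(1,\infty)$, together with $d_\infty$ and $R_\infty$ if the semigroups are reversible. Consider the statements:*

* (a) *$\gamma\,t_D(\varepsilon)\to\infty$ for some $D\in\mathcal D$ and some $\varepsilon>0$.*
* (b) *$\gamma\,t_D(\varepsilon)\to\infty$ for all $D\in\mathcal D$ and all $\varepsilon>0$.*
* (c) *Every $D\in\mathcal D$ has cutoff with window $1/\gamma$.*
* (d) *Every $D\in\mathcal D$ has cutoff.*
* (e) *Some $D\in\mathcal D$ has precutoff.*

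*Then* (a) ⇔ (b) ⇔ (c) ⇒ (d) ⇒ (e). *All five are equivalent if the semigroups are normal (for instance reversible) or nearly reversible. For this last assertion in discrete time, assume as in [WC] that some $t_D(\varepsilon)\to\infty$.*

**Theorem B (the other types).**

1. *If one TV-type divergence has cutoff, then all do, with asymptotically equal mixing times and the same windows.*
2. *The same holds for the pair consisting of separation and reverse $R_\infty$.*
3. *For any two of the types $L^2$, TV, separation and KL, some sequence of finite reversible chains has cutoff in one and not in the other.*

The KL type has one member, so it requires no equivalence proof. The criterion that [WC] attach to it is proved in the Appendix.

## 3. Proof of Theorem A

**Lemma 1.** *Let $D$ have order $p$. Uniformly over all pairs $(\mu,\pi)$, a bound on $D$ implies $\mu\ll\pi$ and a bound on $\|h\|_p$. Moreover, $D\to0$ if and only if $d_p\to0$.*

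*Proof.* Since $f'(\infty)=\infty$, finiteness of $D$ forces $\mu\ll\pi$. Given $\eta>0$, choose an open interval around $1$ on which $f(x)$ and $|x-1|^p$ are both at most $\eta$. Outside it, their ratio is bounded above and below by positive constants. Integrating gives
$$D_f\le\eta+C_\eta\,d_p^{\,p},\qquad d_p^{\,p}\le\eta+C_\eta\,D_f.\qquad\square$$

The next estimate is usually obtained by interpolation, as in [CS]. Passing to the power $p/2$ is a familiar device in this problem; see [CGR].

**Lemma 2.** *Let $1<p<\infty$, $p'=p/(p-1)$ and $\theta_p=2/\max(p,p')$. If $\pi g=0$, then*
$$\|P_s^*g\|_p\le4\rho(s)^{\theta_p}\|g\|_p.$$

*Proof.* Write $\rho=\rho(s)$. First let $p\ge2$, let $K$ be $P_s$ or $P_s^*$, and normalize $\|g\|_p=1$. Put $u=|g|^{p/2}$, so that $\pi u\le\|u\|_2=1$. Pointwise,
$$|Kg|^{p/2}\le|Kg|+|Ku-\pi u|.$$
Where $|Kg|\le1$, this is clear. Where $|Kg|>1$, it follows from Jensen's inequality, since $|Kg|^{p/2}\le Ku\le1+|Ku-\pi u|$. Each term on the right has $L^2$ norm at most $\rho$. Hence $\|Kg\|_p\le(2\rho)^{2/p}$.

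For $p<2$, use duality:
$$\langle P_s^*g,v\rangle=\langle g,P_s(v-\pi v)\rangle\le\|g\|_p\,(2\rho)^{2/p'}\cdot2\|v\|_{p'}.\qquad\square$$

**Proposition 3.** *Let $D,D'$ have orders $p,q$, and let $k\ge1$ be an integer with $p^k\ge q$. For all $\varepsilon,\delta>0$ there is a constant $C$, independent of the semigroup, such that*
$$\boxed{\,t_{D'}(\delta)\le k\,t_D(\varepsilon)+C/\gamma.\,}$$

*Proof.* Suppose $D(t)\le\varepsilon$. By Lemma 1, for almost every $x$ the law $P_t(x,\cdot)$ has a density $h_t^x$ with $\|h_t^x\|_p\le B$, where $B=B(D,\varepsilon)\ge1$. Averaging over the starting point gives $\|P_t^*u\|_p\le B\|u\|_1$ for $u\ge0$.

For $r\ge1$, Jensen's inequality now gives
$$\|P_t^*u\|_{rp}^r=\|(P_t^*u)^r\|_p\le\|P_t^*(u^r)\|_p\le B\|u\|_r^r.$$
Thus each further time step of length $t$ multiplies the exponent by $p$ and the norm by at most $B$. Consequently $\|h_{kt}^x\|_q\le\|h_{kt}^x\|_{p^k}\le B^k$. By Lemma 2 and (1),
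$$\|h_{kt+s}^x-1\|_q\le4(B^k+1)e^{-\theta_q\gamma s}.$$
By Lemma 1, $D'(kt+s)\le\delta$ once $\gamma s$ exceeds a constant. In discrete time, rounding $s$ up costs at most $1\le1/\gamma$. Take the infimum over $t$. $\square$

This combines the contraction argument of [CS] with the exponent comparison of [WC, Theorem 4.1]. Both were proved there by interpolation.

### Order $\infty$

Suppose $P_t$ is reversible. For $c\in\{0,1\}$, the operator $Q=P_t-c\Pi$ is self-adjoint and $Q^2=P_{2t}-c\Pi$. Hence, as is classical,
$$\|Q^2\|_{1\to\infty}=\sup_{\|u\|_1,\|v\|_1\le1}\langle Qu,Qv\rangle=\|Q\|_{1\to2}^2=\|Q\|_{2\to\infty}^2.$$
By duality, $\|P_t-c\Pi\|_{p'\to\infty}=\operatorname{ess\,sup}_x\|h_t^x-c\|_p$ for $p\in\{2,\infty\}$, where a missing density counts as $\infty$. Therefore
$$d_\infty(2t)=d_2(t)^2,\qquad R_\infty(2t)=R_2(t).\tag{2}$$
Up to relabelling levels, the mixing times of $d_\infty$ and $R_\infty$ are twice those of $d_2$ and $R_2$. In discrete time the error is at most $1\le1/\gamma$.

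### The unconditional implications

Proposition 3 and (2) give (a) ⇒ (b). Taking $D'=D$ and $k=1$, and again using (2), gives $|t_D(\varepsilon)-t_D(\delta)|\le C/\gamma$. Thus (b) ⇒ (c). The implications (c) ⇒ (a) and (c) ⇒ (d) ⇒ (e) follow from the definitions.

### The converse

For non-normal chains we need a substitute for equality in (1). We use the logarithmic-convexity computation from backward uniqueness theory [AN].

**Lemma 4.** *Let $W$ be a Markov kernel preserving $\pi$, let $\lambda$ be the gap of $W-I$, and put $A=(W-W^*)/2$. Then*
$$\|e^{t(W-I)}-\Pi\|_{2\to2}\ge\exp\left(-\lambda t-\tfrac14\|A\|_{2\to2}^2t^2\right).$$

*Proof.* All norms here are $L^2$ norms. Write $W-I=A-G$, with $G$ self-adjoint. For a mean-zero unit vector $g$, set
$$u=e^{t(W-I)}g,\qquad v=u/\|u\|,\qquad\Lambda=\langle Gv,v\rangle,\qquad z=Gv-\Lambda v.$$
Since $\langle Av,v\rangle=0$, we have $(\ln\|u\|)'=-\Lambda$ and $v'=Av-z$. Since $\langle v,v'\rangle=0$,
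$$\Lambda'=2\langle z,v'\rangle=2\langle z,Av\rangle-2\|z\|^2\le\tfrac12\|A\|^2.$$
Integrate twice, and choose $g$ with $\Lambda(0)$ arbitrarily close to $\lambda$. $\square$

*Proof of* (e) ⇒ (a). Suppose $D$ has precutoff but (a) fails. Pass to a subsequence on which one mixing time is $O(1/\gamma)$. By Proposition 3 and (2), all mixing times in $\mathcal D$ are then $O(1/\gamma)$. In discrete time this forces $\gamma\to0$.

Precutoff gives a constant $c>0$ such that $D(s)\to0$ for $s=c/\gamma$, rounded up in discrete time. Then $\mathrm{TV}(s)\to0$, by Lemma 1 and the bounds $d_2\le d_\infty$ and $R_2\le R_\infty$.

For bounded $g$, Cauchy–Schwarz with respect to the measure $|P_s(x,\cdot)-\pi|$ gives
$$|P_sg(x)-\pi g|^2\le2\,\mathrm{TV}(s)\left(P_s(g^2)(x)+\pi(g^2)\right).$$
Integrating in $x$, we obtain $\rho(s)^2\le4\,\mathrm{TV}(s)\to0$.

In the normal case this contradicts $\rho(s)=e^{-\gamma s}\to e^{-c}$.

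In the nearly reversible case, $\lambda s$ and $\|A\|s$ are bounded. In continuous time, Lemma 4 contradicts $\rho(s)\to0$. In discrete time, $s\to\infty$, so for $Z\sim\mathrm{Poisson}(2s)$,
$$\|e^{2s(W-I)}-\Pi\|_{2\to2}\le\mathbb E\rho(Z)\le\rho(s)+\mathbb P(Z<s)\to0.$$
This again contradicts Lemma 4. Theorem A is proved. $\blacksquare$

## 4. Proof of Theorem B, parts 1 and 2

Let $D=D_f$ be of TV type. Subtracting a multiple of $x-1$, we may assume $f\ge0$. Put $M=f(0)+f'(\infty)$ and $\tau=\mathrm{TV}(\mu,\pi)$. We use bounds of a kind going back to Vajda [V]:
$$\ell(\tau):=f(1-\tau)+(1-\tau)f\!\left(\frac1{1-\tau}\right)\ \le\ D\ \le\ M\tau.\tag{3}$$
Expressions with a zero denominator are read as limits.

The upper bound follows from $f(x)\le f(0)(1-x)_++f'(\infty)(x-1)_+$. For the lower bound, choose a set $S$ with $\mu(S)-\pi(S)=\tau$, and put $a=\pi(S)\le1-\tau$. Jensen's inequality on $S$ and its complement gives
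$$D\ge af\!\left(1+\frac\tau a\right)+(1-a)f\!\left(1-\frac\tau{1-a}\right).$$
By convexity, $b\mapsto bf(1\pm\tau/b)$ is non-increasing. Replacing $a$ by $1-\tau$ in the first term, and $1-a$ by $1$ in the second, proves (3).

The function $\ell$ is non-decreasing. It is positive on $(0,1)$ because $f$ is not affine near $1$, and $\ell(1-)=M$. In particular $M_D=M$.

Given $\delta\in(0,M)$, choose $\varepsilon'<1$ with $\ell(\varepsilon')>\delta$. For any $\varepsilon\in(0,1)$, (3) gives
$$t_{\rm TV}(\varepsilon')\le t_D(\delta)\le t_{\rm TV}(\delta/M),\qquad t_D(M\varepsilon)\le t_{\rm TV}(\varepsilon)\le t_D(\ell(\varepsilon)/2).$$
Every mixing time of either divergence lies between two mixing times of the other. This proves part 1.

For part 2, separation is $\mathrm{sep}(\mu,\pi)=\max_y(1-\mu(y)/\pi(y))$. Its rescaling $-\ln(1-\mathrm{sep})$ is exactly $R_\infty(\pi\|\mu)$. $\square$

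## 5. Proof of Theorem B, part 3

Write $\mathrm{KL}(\mu)=\mathrm{KL}(\mu\|\pi)$. For a mixture $\nu=(1-\eta)\sigma+\eta\sigma'$, we use the standard bounds
$$0\le(1-\eta)\mathrm{KL}(\sigma)+\eta\,\mathrm{KL}(\sigma')-\mathrm{KL}(\nu)\le\mathrm{ent}(\eta),\tag{4}$$
where $\mathrm{ent}$ is binary entropy. The first bound is convexity. The second follows from $\nu\ge(1-\eta)\sigma$ and $\nu\ge\eta\sigma'$.

**$L^2$ and KL versus TV and separation.** On $n$ points with uniform $\pi$, take $P_t=e^{-t}I+(1-e^{-t})\Pi$. Neither $\mathrm{TV}(t)=(1-1/n)e^{-t}$ nor $\mathrm{sep}(t)=e^{-t}$ has cutoff. On the other hand,
$$d_2(t)=\sqrt{n-1}\,e^{-t},\qquad e^{-t}\ln n-\ln2\le\mathrm{KL}(t)\le e^{-t}\ln n,$$
where the second statement is (4). So $d_2$ has cutoff at $\frac12\ln n$, and KL has cutoff at $\ln\ln n$.

**$L^2$ versus KL.** As in [WC, Example 3.7], add an independent fair bit, refreshed at rate $1/L$ with $L=\ln\ln n$. Then $\lambda=1/L$ and $t_{d_2}(1)\ge\frac12\ln(n-1)$, so Theorem A gives $L^2$ cutoff.

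KL is additive over the two coordinates. For $c>1$, $\mathrm{KL}(cL)$ therefore tends to the divergence of $\mathrm{Bernoulli}(\frac{1+e^{-c}}2)$ from a fair bit. This limit is positive and strictly decreasing in $c$, so there is no KL cutoff.

**TV versus separation.** For this pair [WC] cite Hermon, Lacoin and Peres [HLP]. Here is a short example based on their idea that separation can depend on a sum of two hitting times.

Take a root $o=a_0=b_0$ and two arms $a_1,\dots,a_n$ and $b_1,\dots,b_n$. The jumps $a_i\to a_{i-1}$ and $b_i\to b_{i-1}$ have rate $1$. Each $b_i$ also jumps to $o$ at rate $1/n$. Put $\pi(a_i)=\pi(b_i)=\zeta^i\pi(o)$, and define the upward rates by detailed balance.

Fix $n$ and $t>0$, and let $\zeta\to0$. The upward rates vanish and $\pi(o)\to1$. In the limit, the hitting time $T_x$ of $o$ is stochastically largest at the top of each arm. Its laws there are those of $\Gamma$ and $\min(\Gamma',n\xi)$, where $\Gamma,\Gamma'\sim\mathrm{Gamma}(n,1)$ and $\xi\sim\mathrm{Exp}(1)$ are independent. Hence
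$$\mathrm{TV}(t)\to\mathbb P(\Gamma>t).$$

The density $h_t(x,y)=P_t(x,y)/\pi(y)$ is symmetric. If $y\ne o$ lies at or below $x$ in the same arm, then $h_t(x,y)\to\infty$. For all other pairs, up to symmetry, every path from $x$ to $y$ visits $o$. Apply the strong Markov property, then symmetry, then the strong Markov property again. With independent hitting times, this gives
$$h_t(x,y)=\mathbb E\left[h_{t-T_x-T_y}(o,o);\ T_x+T_y\le t\right].$$
Since $h_u(o,o)\to1$ uniformly for $u\le t$,
$$\mathrm{sep}(t)\to\mathbb P\left(\Gamma+\min(\Gamma',n\xi)>t\right).$$

Choose $\zeta=\zeta_n$ so that both limits are accurate to $1/n$ at $t=1,\dots,3n$. By the law of large numbers, TV has cutoff at $n$, whereas $\mathrm{sep}(cn)\to e^{1-c}$ for $1<c<2$. There is no separation cutoff. $\blacksquare$

## 6. Correspondence with the statements of Wang and Choi

**Coverage.** Theorem A contains Proposition 2.6 and Theorems 3.1–3.3 and 4.2–4.4 of [WC], subject to the correction below.

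* For normal semigroups, their convergence hypothesis implies $\gamma>0$, since $\rho^2\le4\,\mathrm{TV}$.
* Their perturbation hypothesis includes $\|Ag\|_2^2\le a^2\|g\|_2^2+b^2\|\frac{W+W^*}2g\|_2^2$ with $\sqrt{a^2+b^2}<\lambda/2$. It therefore implies $\|W-W^*\|_{2\to2}<\lambda$.
* Their TV-type condition is $\psi(\mathrm{TV})\le D_f\le\Psi(\mathrm{TV})$, for finite, strictly increasing $\psi,\Psi$ vanishing at $0$. The lower bound prevents $f$ from being affine near $1$, and the upper bound forces $f'(\infty)<\infty$. With the usual convention $f(0)=f(0+)$, Theorem B thus contains their Theorem 3.5 and every TV-type entry of their table.

**Range of levels.** In [WC], levels range up to $\limsup_n D(0)$ rather than $M_D$. This does not affect Theorem A or the Appendix, whose hypotheses do not involve the top level and whose conclusions cover all levels.

For TV-type divergences, the two ranges agree whenever there is precutoff (at times $s\to\infty$, in discrete time). Indeed, if $\mathrm{TV}(0)\not\to1$, then along a subsequence $\pi$ is carried by a fixed number $N$ of points. Fix $m$ and let $r=s/m$, rounded up in discrete time. Every limit point of the matrices $P_r-\Pi$ is nilpotent, so $\mathrm{TV}(Nr)\to0$. For large $m$ this contradicts $s=O(t_D(\varepsilon))$.

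**The discrete-time correction.** Take the tensor product of two symmetric two-state kernels whose nontrivial eigenvalues are $a=1-1/n$ and $b=-(1-1/n^2)$. It is reversible, $\lambda=1/n$, and
$$1+d_2(t)^2=(1+a^{2t})(1+b^{2t}).$$
Hence $d_2(\lfloor cn^2\rfloor)\to e^{-c}$ for $c>0$. There is no cutoff, although $\lambda\,t_{d_2}(1/2)\to\infty$.

This refutes the printed discrete-time clauses of Theorems 4.2 and 4.3. A sufficiently small non-normal, doubly stochastic perturbation refutes that of Theorem 4.4(i). Theorem A proves all three theorems for lazy chains. It also proves them without laziness when $\lambda$ is replaced by $\gamma$, since the two assertions of Theorem 4.4 need only (a) ⇒ (c).

## Appendix. The KL criterion

Assume reversibility, and laziness in discrete time. Let $H_t=P_t$ in continuous time and $H_t=e^{t(P_1-I)}$ in discrete time. The modified log-Sobolev constant $\beta$ is the best constant in $\mathrm{KL}(\mu H_t)\le e^{-\beta t}\mathrm{KL}(\mu)$, and it satisfies $\beta\le2\lambda$ [BT]. It is four times the constant used in [WC].

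**Proposition 5** ([WC, Theorem 3.4]).

1. *If $\beta\,t_{\rm KL}(\varepsilon)\to\infty$ for some $\varepsilon$, then KL has cutoff with window $1/\beta$.*
2. *If KL has precutoff, then $\lambda\,t_{\rm KL}(\varepsilon)\to\infty$ for every $\varepsilon$. In discrete time, assume that some KL mixing time diverges.*

We supply two steps that are absent from [WC]. One is the passage to discrete time, which needs care because $\beta$ does not in general control one-step entropy contraction [CCGP]. The other is the comparison of levels in part 2.

*Proof.* (1) It suffices to show $t_{\rm KL}(\delta)\le t_{\rm KL}(\varepsilon)+C/\beta$ for all $\varepsilon,\delta$. In continuous time this is immediate.

In discrete time write $P_1=(I+K)/2$, and use the comparison from [LP, Chapter 20]. The kernels $P_{4m}$ and $K^mH_{2m}$ are mixtures of powers of $K$, with exponent laws $\mathrm{Bin}(4m,\frac12)$ and $m+\mathrm{Poisson}(m)$. By the local central limit theorem, the TV distance $\eta_m$ between these laws tends to $0$. Thus
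$$\mu P_{4m}=(1-\eta_m)\sigma+\eta_m\sigma',\qquad\mu K^mH_{2m}=(1-\eta_m)\sigma+\eta_m\sigma'',$$
where $\sigma,\sigma',\sigma''$ are mixtures of the laws $\mu K^j$. Data processing and the two sides of (4) give
$$\mathrm{KL}(\mu P_{4m})\le(e^{-2\beta m}+\eta_m)\mathrm{KL}(\mu)+\mathrm{ent}(\eta_m).$$
Since $\beta\le2$, it suffices to take $m=\lceil c/\beta\rceil$ with $c=c(\varepsilon,\delta)$ large.

(2) We claim that $t_{\rm KL}(\delta)\le2t_{\rm KL}(\varepsilon)+C/\gamma$. Suppose $\mathrm{KL}(t)\le\varepsilon$. As in [S], bounded entropy gives TV mixing within a further time $O(1/\gamma)$. Indeed, splitting $h_t^x$ at height $B>1$ yields
$$2\,\mathrm{TV}(t+s)\le Be^{-\gamma s}+2(\varepsilon+1)/\ln B.$$
For any $\tau>0$, we can therefore arrange $\mathrm{TV}(t+s)\le\tau$ with $s\le C/\gamma$.

For almost every $x$, we then have $P_{t+s}(x,\cdot)\le\pi+\tau\nu$ for some probability $\nu\ll\pi$. Hence $h_{2t+s}^x\le1+\tau g$, where $g$ is the density of $\nu P_t$. By convexity, $\int g\ln g\,d\pi\le\varepsilon$. The log-sum inequality gives
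$$\mathrm{KL}(P_{2t+s}(x,\cdot))\le\int(1+\tau g)\ln(1+\tau g)\,d\pi\le(1+\tau)\ln(1+\tau)+\tau\varepsilon.$$
Taking $\tau$ small proves the claim.

So if one KL mixing time is $O(1/\gamma)$ along a subsequence, all are. The proof of (e) ⇒ (a) now applies, with Pinsker's inequality in place of Lemma 1. $\square$

## References

[AN] S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, *Comm. Pure Appl. Math.* 20 (1967).

[BT] S. Bobkov and P. Tetali, Modified logarithmic Sobolev inequalities in discrete settings, *J. Theoret. Probab.* 19 (2006).

[CCGP] P. Caputo, Z. Chen, Y. Gu and Y. Polyanskiy, Entropy contractions in Markov chains: half-step, full-step and continuous-time, arXiv:2409.07689.

[CGR] P. Cattiaux, A. Guillin and C. Roberto, Poincaré inequality and the $L^p$ convergence of semi-groups, arXiv:1003.0784.

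[CS] G.-Y. Chen and L. Saloff-Coste, The cutoff phenomenon for ergodic Markov processes, *Electron. J. Probab.* 13 (2008).

[HLP] J. Hermon, H. Lacoin and Y. Peres, Total variation and separation cutoffs are not equivalent and neither one implies the other, *Electron. J. Probab.* 21 (2016).

[LP] D. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS, 2017.

[S] J. Salez, Cutoff for non-negatively curved Markov chains, *J. Eur. Math. Soc.* 26 (2024).

[V] I. Vajda, On the $f$-divergence and singularity of probability measures, *Period. Math. Hungar.* 2 (1972).

[WC] Y. Wang and M. C. H. Choi, Information-theoretic classification of the cutoff phenomenon in Markov processes, arXiv:2407.06982.
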